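\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\kk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\lra}{\longrightarrow}

\title[Even cohomological field theories]{Cohomological field theories, even state spaces and non-tautological classes}
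\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the moduli spaces of stable pointed curves of genus $g$ carry non-tautological minimal classes of even degree exactly when $g\ge 3$, settling a problem of Pandharipande and Zvonkine. We construct a non-tautological cohomological field theory with unit on an ordinary rational vector space of dimension six, and determine all classes that occur in theories with finitely many nonzero tensors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a subfield $\kk\subset\C$. Homology and cohomology have coefficients in $\kk$ unless indicated otherwise.

Cohomological field theories, introduced by Kontsevich and Manin~\cite{KM}, axiomatize the gluing properties of Gromov--Witten classes. Let $\Mb_{g,n}$, for $2g-2+n>0$, be the moduli stack of stable complex curves of genus $g$ with $n$ marked points. Its boundary is covered by the gluing maps
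\[
q:\Mb_{g-1,n+2}\lra\Mb_{g,n},\qquad r:\Mb_{g_1,n_1+1}\times\Mb_{g_2,n_2+1}\lra\Mb_{g,n}.
\]
We write $p$ for any map that forgets marked points.

A \emph{cohomological field theory}, or CohFT, has a finite-dimensional super vector space $V$ as its \emph{state space}. This space carries an even nondegenerate supersymmetric form $\eta$, with copairing $\Delta=\sum_i e_i\otimes e^i$ defined by $\sum_i\eta(x,e_i)e^i=x$. The theory consists of even $S_n$-equivariant maps
\[
\Omega_{g,n}:V^{\otimes n}\lra H^*(\Mb_{g,n})
\]
such that
\begin{align}
q^*\Omega_{g,n}(v)&=\sum_i\Omega_{g-1,n+2}(v,e_i,e^i),\label{eq_q}\\
r^*\Omega_{g,n}(v,w)&=\sum_i\Omega_{g_1,n_1+1}(v,e_i)\otimes\Omega_{g_2,n_2+1}(e^i,w).\label{eq_r}
\end{align}
Here $v$ and $w$ are tuples of vectors. All formulas are read in the symmetric monoidal category of super vector spaces, with the Koszul signs suppressed. A \emph{unit} is an even vector $\one\in V$ with
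\begin{equation}\label{eq_unit}
\Omega_{g,n+1}(v,\one)=p^*\Omega_{g,n}(v),\qquad \Omega_{0,3}(x,y,\one)=\eta(x,y).
\end{equation}
Classes in the images of the maps $\Omega_{g,n}$ are the \emph{values} of the theory. We call the theory \emph{even} if $V$ has no odd part. Even theories over $\Q$ are the CohFTs in the sense of the survey~\cite{P}.

The degree zero part of a CohFT with unit, called its \emph{topological part}, amounts to a commutative Frobenius algebra structure on $V$. When this algebra is semisimple, the Givental--Teleman classification~\cite{T} implies that all values are \emph{tautological}: they lie in the smallest system of unital subalgebras of the rings $H^*(\Mb_{g,n})$ closed under pushforward along $p$, $q$ and $r$.

\vspace{0.07in}

Pandharipande and Zvonkine~\cite{PZ} found the first theory with a non-tautological value. They call a class $\gamma$ \emph{minimal} if $q^*\gamma=0$ and $r^*\gamma=0$ for all gluing maps, and realize every minimal class on $\Mb_{h,m}$ of degree congruent to $m$ modulo $2$ as a value of a CohFT with unit. Their example comes from $H^{11,0}(\Mb_{1,11})$, so its state space must have an odd part.

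They observe that a minimal class of even degree gives an even theory, and they expect non-tautological minimal classes of even degree to exist, but leave the existence open. Such classes do not exist in genus at most two, by Petersen's results~\cite{Pe} and his appendix to~\cite{PZ}. The non-tautological algebraic cycles of Graber and Pandharipande~\cite{GP}, van Zelm~\cite{vZ} and Arena et al.~\cite{A} do not help. They are detected by odd K\"unneth components on boundary strata, and by (\ref{eq_q}) and (\ref{eq_r}) a value of an even theory has no such components.

\vspace{0.07in}

In this paper we solve the problem in every genus and describe several families of theories that result.

\begin{itemize}
\item Section~\ref{sec_minimal} constructs the minimal classes.
 \begin{itemize}
 \item Theorem~\ref{thm_minimal} states that for every $g\ge3$ and all large $n$ there is a rational non-tautological minimal class of even degree on $\Mb_{g,n}$.
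 \item Section~\ref{subsec_seven} shows that one can take any $n\ge14$ for $g=7$ and any $n\ge 16$ for $g=3$. On $\Mb_{7,14}$ the class can be chosen invariant under $S_7\times S_7$.
 \end{itemize}
\item Section~\ref{sec_frob} uses this symmetry to produce even non-tautological theories with prescribed topological part, see Theorem~\ref{thm_frob}. The topological part can be the six-dimensional algebra $H^*(\mathbb P^1\times\mathbb P^2,\Q)$, or any complex commutative Frobenius algebra with a local factor of embedding dimension at least four.
\item Section~\ref{sec_finite} goes beyond minimal classes. By Theorem~\ref{thm_finite}, vanishing on the single boundary divisor of irreducible curves is the only obstruction, apart from parity when there are no marked points, to being a value of a theory with finitely many nonzero tensors. The theorem also determines when that theory can be even, and all these classes are values of theories with unit.
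\end{itemize}

Our minimal classes come from holomorphic forms of top degree, and the argument for their existence is short. The forms have classical sources: effective canonical divisors on $\Mb_{g,n}$ appear in the work on its Kodaira dimension~\cite{HM,L}, and in genus three they correspond to the modular forms studied in~\cite{CFG}. The resulting classes are not algebraic, and we make no claim about whether Gromov--Witten classes of projective varieties are tautological.

\section{Minimal classes of even degree}\label{sec_minimal}

\subsection{Holomorphic forms of top degree}

The stack $\Mb_{g,n}$ is smooth and proper of dimension $d=3g-3+n$, with projective coarse space. Its complex cohomology satisfies Poincar\'e duality and has a Hodge decomposition, in which $H^{k,0}$ is the space of holomorphic $k$-forms on the stack. Tautological classes are linear combinations of classes of algebraic cycles, so they lie in $\bigoplus_j H^{j,j}$.

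\begin{lemma}\label{lem_hodge}
Suppose that $H^{k,0}(\Mb_{g,n_0})\ne0$ for some even $k>0$. Then for every $n\ge n_0$ there is a rational non-tautological minimal class of even degree on $\Mb_{g,n}$.
\end{lemma}

\begin{proof}
A nonzero holomorphic form stays nonzero under pullback by a forgetful map, so $H^{k,0}(\Mb_{g,n})\ne0$. By Poincar\'e duality, $H^{d-k,d}(\Mb_{g,n})\ne0$. The source of each gluing map has dimension $d-1$ and therefore has no cohomology of type $(d-k,d)$. Thus every class of this type is minimal.

Minimal classes of degree $2d-k$ form a subspace defined over $\Q$. If all its rational elements were tautological, the whole subspace would have type $(d-k/2,d-k/2)$. This is impossible since $k>0$.
\end{proof}

Let $K$ denote the canonical bundle of the stack in question, $\E$ the Hodge bundle, and $\lambda=\det\E$. On $\Mb_g$ let $\delta=\delta_0+\delta_1+\dots+\delta_{[g/2]}$ be the boundary divisor. We sometimes write line bundles additively. The next lemma is standard.

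\begin{lemma}\label{lem_forms}
For $g\ge2$ there is an isomorphism
\begin{equation}\label{eq_forms}
H^{d,0}(\Mb_{g,n})\cong H^0(\Mb_g,K\otimes\E^{\otimes n}).
\end{equation}
The action of $S_n$ on the left corresponds to the permutation of the factors $\E$, multiplied by the sign character.
\end{lemma}

\begin{proof}
The map $p:\Mb_{g,j+1}\to\Mb_{g,j}$ is the universal curve. If $\omega_p$ is its relative dualizing sheaf, then the canonical bundle of the source is $p^*K\otimes\omega_p$, and $p_*\omega_p=\E$. The Hodge bundle of the source is $p^*\E$. The projection formula gives
\[
H^0(\Mb_{g,j+1},K\otimes\E^{\otimes i})=H^0(\Mb_{g,j},K\otimes\E^{\otimes(i+1)}),
\]
and (\ref{eq_forms}) follows by induction.

Over the locus of smooth curves, and up to an overall sign, this isomorphism takes a local section $\beta\otimes\theta_1\otimes\dots\otimes\theta_n$ to the form $\beta\wedge\theta_1(x_1)\wedge\dots\wedge\theta_n(x_n)$, where $x_i$ are the marked points. The statement about $S_n$ follows because one-forms anticommute.
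\end{proof}

\subsection{Arbitrary genus}

\begin{theorem}\label{thm_minimal}
Non-tautological minimal classes of even degree exist on $\Mb_{g,n}$ for some $n$ if and only if $g\ge3$. For each $g\ge3$ they exist for all sufficiently large $n$ and can be chosen rational.
\end{theorem}

\begin{proof}
Non-existence for $g\le2$ is due to Petersen, see~\cite{Pe} and~\cite[Appendix]{PZ}.

Let $g\ge3$, and choose $j\in\{0,1\}$ so that $3g-3+j$ is even. Let $c:\Mb_g\to\overline M_g$ be the map to the coarse space. A general curve of genus $g$ has no automorphisms, so $c$ is an isomorphism over a dense open set. Hence the coherent sheaf
\[
\mathcal F=c_*(K\otimes\E^{\otimes j})
\]
is nonzero.

The class $12\lambda-\delta$ is ample~\cite{CH}. That is, for some $N>0$ the bundle $N(12\lambda-\delta)$ is the pullback of an ample line bundle $L$ on $\overline M_g$. For large $t$ the sheaf $\mathcal F\otimes L^{t}$ is globally generated and so has a nonzero section. By the projection formula this is a section of
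\[
K\otimes\E^{\otimes j}\otimes\lambda^{12Nt}(-Nt\delta).
\]
Antisymmetrization embeds $\lambda$ in $\E^{\otimes g}$, so this sheaf is contained in $K\otimes\E^{\otimes n_0}$ for $n_0=j+12gNt$. By Lemma~\ref{lem_forms}, the stack $\Mb_{g,n_0}$ has a nonzero holomorphic form of the even degree $3g-3+n_0$. Now apply Lemma~\ref{lem_hodge}.
\end{proof}

\begin{remark}
For $g=2$ one would need $j=1$. The hyperelliptic involution of a general curve acts by $-1$ on the fiber of $K\otimes\E$, so $\mathcal F=0$ in this case.
\end{remark}

\subsection{Genus seven and genus three}\label{subsec_seven}

For a small state space we need a class with many symmetries. We use three facts about the stack $\Mb_g$ for $g\ge3$.
\begin{itemize}
\item Its Picard group is free abelian on $\lambda,\delta_0,\dots,\delta_{[g/2]}$, see~\cite{AC}.
\item Its canonical bundle is $K=13\lambda-2\delta$, see~\cite{HM}.
\item For $g=2k-1$, the closure $D_k$ of the locus of $k$-gonal curves is a divisor of class
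\begin{equation}\label{eq_HM}
D_k=\frac{(2k-4)!}{k!\,(k-2)!}\Big(6(k+1)\lambda-k\delta_0-\sum_{i=1}^{k-1}3i(g-i)\delta_i\Big),
\end{equation}
see~\cite{HM}, and also~\cite{CH} for $k=2$.
\end{itemize}

\begin{proposition}\label{prop_seven}
There is a non-tautological minimal class $\gamma\in H^{32}(\Mb_{7,14},\Q)$ that is invariant under $S_7\times S_7\subset S_{14}$ and is orthogonal to all tautological classes.
\end{proposition}

\begin{proof}
For $g=7$, formula (\ref{eq_HM}) reads $D_4=15\lambda-2\delta_0-9\delta_1-15\delta_2-18\delta_3$. Therefore
\[
K+2\lambda=15\lambda-2\delta=D_4+7\delta_1+13\delta_2+16\delta_3 .
\]
Since the Picard group has no torsion, this is an equality of line bundles. So $K\otimes\lambda^2$ has a nonzero section.

View it as a section of $K\otimes\E^{\otimes7}\otimes\E^{\otimes7}$ that is antisymmetric in each group of seven factors. Lemma~\ref{lem_forms} turns it into a nonzero form $\varphi\in H^{32,0}(\Mb_{7,14})$ invariant under $S_7\times S_7$. This form is minimal because the sources of the gluing maps have dimension $31$. It is orthogonal to all classes of type $(16,16)$.

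Minimality, invariance, and orthogonality to tautological classes are linear conditions defined over $\Q$. The subspace they cut out contains $\varphi$, so one of its rational elements is not of type $(16,16)$. Take this element as $\gamma$.
\end{proof}

\begin{example}
In genus three there is a nonzero Siegel cusp form $\chi_{4,0,8}$, which gives a nonzero section of $\Sym^4\E\otimes\lambda^8(-\delta_0)$ on $\Mb_3$, see~\cite{CFG}. Multiply it by the equation of the hyperelliptic divisor $D_2=9\lambda-\delta_0-3\delta_1$. The product is a section of
\[
\Sym^4\E\otimes\lambda^{17}(-2\delta_0-3\delta_1)\ \subset\ K\otimes\Sym^4\E\otimes\lambda^4\ \subset\ K\otimes\E^{\otimes16}.
\]
Thus $H^{22,0}(\Mb_{3,16})\ne0$, and by Lemma~\ref{lem_hodge} the classes of Theorem~\ref{thm_minimal} exist on $\Mb_{3,n}$ for all $n\ge16$. In the same way, the form $\varphi$ gives such classes on $\Mb_{7,n}$ for all $n\ge14$.
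\end{example}

\section{Theories with a given Frobenius algebra}\label{sec_frob}

All state spaces in this section are even.

\subsection{Corrections by minimal classes}

Let $A$ be a commutative Frobenius algebra with form $\eta$, copairing $\Delta$, and handle element $\mathsf h=\sum_ie_ie^i$. The associated topological theory is
\[
\omega_{g,n}(x_1,\dots,x_n)=\eta(x_1\cdots x_n,\mathsf h^g)\in H^0(\Mb_{g,n}).
\]
For a vector space $U$, let $B(U)=\kk\one\oplus U$ be the algebra in which $U^2=0$. Call a surjective homomorphism $\rho:A\to B(U)$ \emph{isotropic} if $(\rho\otimes\rho)(\Delta)=0$. Multiplying the two tensor factors, we see that then $\rho(\mathsf h)=0$.

The next proposition adapts the construction of~\cite{PZ}, which uses one particular algebra and a separate basis vector for each marked point, to general algebras and symmetric inputs.

\begin{proposition}\label{prop_correct}
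Let $\rho:A\to B(U)$ be isotropic. Let $h\ge1$, let $k>0$ be even, and let $\alpha:U^{\otimes m}\to H^{k}(\Mb_{h,m})$ be an $S_m$-equivariant map whose image consists of minimal classes. Then there is a CohFT with unit and topological part $A$ that equals $\omega$ in all genera other than $h$ and has every class in the image of $\alpha$ as a value.
\end{proposition}

\begin{proof}
Define maps $\Lambda_{g,n}:B(U)^{\otimes n}\to H^*(\Mb_{g,n})$ on tuples whose entries equal $\one$ or lie in $U$. If $g=h$ and exactly $m$ entries $u_1,\dots,u_m$ lie in $U$, the value is $p^*\alpha(u_1,\dots,u_m)$, where $p$ forgets the points labelled $\one$. Otherwise the value is zero. These maps are equivariant and satisfy the first equation in (\ref{eq_unit}). We claim that
\begin{align}
q^*\Lambda_{g,n}&=0,\label{eq_L1}\\
r^*\Lambda_{g,n}&=0&&\text{if }g_1,g_2>0,\label{eq_L2}\\
r^*\Lambda_{g,n}(b,c)&=\Lambda_{g,n_1+1}(b,c_1\cdots c_{n_2})\otimes1&&\text{if }g_2=0.\label{eq_L3}
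\end{align}
We may assume $g=h$. In (\ref{eq_L1}) and (\ref{eq_L2}) the node survives when points are forgotten. So $p\circ q$ and $p\circ r$ factor through gluing maps of $\Mb_{h,m}$, and the pullbacks vanish by minimality. The same holds in (\ref{eq_L3}) when at least two of the $c_i$ lie in $U$, and then the product $c_1\cdots c_{n_2}$ is zero as well. If at most one $c_i$ lies in $U$, forgetting the points labelled $\one$ contracts the second component, which gives (\ref{eq_L3}).

Now set
\[
\Omega_{g,n}=\omega_{g,n}+\Lambda_{g,n}\circ\rho^{\otimes n}.
\]
The unit axioms hold, since $\rho(\one)=\one$ and genus zero is unchanged. In (\ref{eq_q}), the correction term contributes zero on the left by (\ref{eq_L1}), and zero on the right because $(\rho\otimes\rho)(\Delta)=0$.

The right side of (\ref{eq_r}) expands into four terms. The term $\omega\otimes\omega$ gives $r^*\omega_{g,n}$. The term $\Lambda\otimes\Lambda$ vanishes, again because $(\rho\otimes\rho)(\Delta)=0$. The term $\Lambda\otimes\omega$ equals
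\[
\Lambda_{g_1,n_1+1}\big(\rho(v),\,\rho(w_1\cdots w_{n_2}\mathsf h^{g_2})\big)\otimes1 .
\]
This is zero for $g_2>0$, and for $g_2=0$ it is the right side of (\ref{eq_L3}). The term $\omega\otimes\Lambda$ is symmetric to it. If $g_1=g_2=0$, all terms involving $\Lambda$ vanish because $h\ge 1$. Thus (\ref{eq_r}) follows from (\ref{eq_L2}) and (\ref{eq_L3}).

Finally, $\rho$ is surjective, and $\omega_{h,m}(x_1,\dots,x_m)=\eta(x_1\cdots x_m,\mathsf h^h)$. We may choose lifts $x_i$ of vectors $u_i\in U$ in the maximal ideal $\mm$ of the local factor of $A$ through which $\rho$ factors. Since $\rho(\mathsf h)=0$, the component of $\mathsf h$ in this factor also lies in $\mm$. For $m\ge1$ the element $y=x_1\cdots x_m\mathsf h^{h-1}$ is nilpotent. The number $\eta(y,\mathsf h)$ is the trace of multiplication by $y$, so it is zero, and $\Omega_{h,m}(x_1,\dots,x_m)=\alpha(u_1,\dots,u_m)$. For $m=0$ we read the last assertion of the proposition as saying that $\alpha$ is the degree $k$ part of $\Omega_{h,0}$; this case is used only in Remark~\ref{rem_open}.
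\end{proof}

\subsection{Non-tautological theories}

\begin{theorem}\label{thm_frob}
Each of the following Frobenius algebras is the topological part of an even CohFT with unit that takes a non-tautological value on $\Mb_{7,14}$.
\begin{enumerate}
\item Over $\Q$, the even cohomology $H^{\ev}(X,\Q)$ of a closed connected oriented manifold $X$ of even dimension at least six with $b_2(X)\ge2$. In particular, one can take the six-dimensional algebra $H^*(\mathbb P^1\times\mathbb P^2,\Q)$.
\item Over $\C$, any commutative Frobenius algebra with a maximal ideal $\mm$ such that $\dim\mm/\mm^2\ge4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U$ have basis $u_1,u_2$, and let $\gamma$ be the class of Proposition~\ref{prop_seven}. The stabilizer of $u_1^{\otimes7}\otimes u_2^{\otimes7}$ in $S_{14}$ is $S_7\times S_7$. Hence there is an equivariant map
\[
\alpha:U^{\otimes14}\lra H^{32}(\Mb_{7,14})
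\]
that takes this tensor to $\gamma$ and kills all basis tensors outside its orbit. By Proposition~\ref{prop_correct}, it remains to find an isotropic homomorphism $A\to B(U)$.

In case (1), choose a surjection $H^2(X,\Q)\to U$. Extend it by the identity on $H^0$ and by zero in degrees four and higher. This is a homomorphism. The map $\rho\otimes\rho$ vanishes in total degree greater than four, while $\Delta$ has total degree $\dim X\ge6$.

In case (2), regard $\Delta$ as a symmetric form on $A^*$. Let $\epsilon:A\to\C$ be the character with kernel $\mm$. Then
\[
(A/\mm^2)^*=\C\epsilon\oplus(\mm/\mm^2)^*\subset A^*.
\]
The isometry $A^*\cong A$ takes this subspace to $(\mm^2)^\perp=\ann(\mm^2)$, and takes $\C\epsilon$ to the line $\mm^\perp=\ann(\mm)$.

We have $\ann(\mm^2)\subset\mm$. Otherwise the maximal ideal of the local factor $A_\mm$ would have square zero and lie in the line $\ann(\mm)$, contrary to $\dim\mm/\mm^2\ge4$. It follows that $\epsilon$ is orthogonal to all of $(A/\mm^2)^*$.

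A symmetric form on a complex vector space of dimension at least four has a two-dimensional isotropic subspace. Let $f_1,f_2$ span such a subspace of $(\mm/\mm^2)^*$. Then
\[
\rho(x)=\epsilon(x)\one+f_1(x)u_1+f_2(x)u_2
\]
is an isotropic homomorphism.
\end{proof}

The class $\gamma$ is orthogonal to tautological classes, and so are its pullbacks $p^*\gamma$, by the projection formula. Consequently these theories have the same descendant integrals as their topological parts.

\begin{remark}\label{rem_open}
We do not know whether six is the smallest possible dimension, or whether every non-semisimple algebra occurs. A non-semisimple complex Frobenius algebra has a character $\epsilon$ with $(\epsilon\otimes\epsilon)(\Delta)=0$. By Proposition~\ref{prop_correct} with $U=0$ and $m=0$, all such algebras would occur if some $\Mb_h$ without marked points had a non-tautological minimal class of even degree.
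\end{remark}

\section{Finite theories}\label{sec_finite}

We allow odd state spaces again. Call a CohFT \emph{finite} if $\Omega_{g,n}=0$ for all but finitely many pairs $(g,n)$. No unit is required. The condition $q^*\gamma=0$ below is vacuous in genus zero.

\begin{theorem}\label{thm_finite}
Let $\gamma\in H^k(\Mb_{h,m})$ be a nonzero class, with $k$ even if $m=0$.
\begin{enumerate}
\item The class $\gamma$ is a value of a finite CohFT if and only if $q^*\gamma=0$.
\item It is a value of a finite even CohFT if and only if $q^*\gamma=0$, the degree $k$ is even, and $r^*\gamma\in H^{\ev}\otimes H^{\ev}$ for every separating gluing map $r$.
\end{enumerate}
A class as in (1) is also a value of a CohFT with unit, and a class as in (2) is a value of an even CohFT with unit.
\end{theorem}

The proof is given in Section~\ref{subsec_proof}, after three propositions.

\subsection{Traces in finite theories}

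The following argument is a version of the one used in~\cite[Theorem 3.4]{KOK} to bound the polynomial part of the generating function of a two-dimensional topological theory.

\begin{proposition}\label{prop_trace}
A finite CohFT satisfies $q^*\Omega_{g,n}=0$ for all $g\ge1$.
\end{proposition}

\begin{proof}
Take $v\in V^{\otimes n}$ and $z\in H_*(\Mb_{g-1,n+2})$ of the same parity; for opposite parities $\langle z,q^*\Omega_{g,n}(v)\rangle$ is zero. Define an even endomorphism $T$ of $V$ by
\[
\eta(x,Ty)=\langle z,\Omega_{g-1,n+2}(v,x,y)\rangle .
\]
By (\ref{eq_q}), the number $\langle z,q^*\Omega_{g,n}(v)\rangle$ is the supertrace $\str T$.

Gluing $j$ curves in a cycle along their last two marked points defines a map
\[
(\Mb_{g-1,n+2})^j\lra\Mb_{j(g-1)+1,\,jn}.
\]
Pull back $\Omega_{j(g-1)+1,\,jn}(v^{\otimes j})$ along this map and pair it with $z^{\otimes j}$. By (\ref{eq_q}) and (\ref{eq_r}), the result is $\str T^j$. Since $(g,n)\ne(1,0)$, the targets are different for different $j$. Hence $\str T^j=0$ for large $j$.

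For all $j\ge1$ we have $\str T^j=\sum_\theta m_\theta\theta^j$, where $\theta$ runs over the nonzero complex eigenvalues of $T$, and $m_\theta$ is the superdimension of the generalized eigenspace. By the Vandermonde determinant all $m_\theta$ vanish, so $\str T=0$.
\end{proof}

\subsection{The universal construction}

For the converse we take the state space to be a free space modulo the kernel of a gluing pairing. This is the universal construction of~\cite{BHMV,Kh}, with homology classes of moduli spaces in place of cobordisms.

\begin{proposition}\label{prop_universal}
Let $U$ be a finite-dimensional super vector space, and let $\alpha:U^{\otimes m}\to H^*(\Mb_{h,m})$ be an even equivariant map with $q^*\circ\alpha=0$. There are a finite CohFT $(V,\eta,\Omega)$ and an even map $\iota:U\to V$ such that $\Omega_{h,m}\circ\iota^{\otimes m}=\alpha$.

If $U$ is even and every $r^*\circ\alpha$ has image in $H^{\ev}\otimes H^{\ev}$, then $V$ is even.
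\end{proposition}

\begin{proof}
\emph{Free spaces.} Consider the spaces of coinvariants
\[
F_{a,j}=\big(H_*(\Mb_{a,j+1})\otimes U^{\otimes j}\big)_{S_j},\qquad
C_{a,j}=\big(H_*(\Mb_{a,j})\otimes U^{\otimes j}\big)_{S_j}.
\]
In $F_{a,j}$ the last marked point carries no vector, and we call it the \emph{root}. Put $F_{0,1}=U$, and set all other spaces with unstable indices to zero. In particular $F_{0,0}=0$. Let $F$ and $C$ be the direct sums over all bidegrees $(a,j)$.

An element of $F$ can be \emph{attached} to a homology class at a marked point. An element of $U$ is attached by labelling that point with it. Any other element is attached by gluing its root to that point and pushing forward. This gives three operations.
\begin{itemize}
\item For $z\in H_*(\Mb_{g,n})$ and $x=(x_1,\dots,x_n)\in F^n$, attaching $x_i$ at the $i$-th point gives $z\{x\}\in C$.
\item For $z\in H_*(\Mb_{g,n+1})$, the same procedure, keeping the last point as the root, gives $z[x]\in F$.
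\item For $x,y\in F$, attaching one at the root of the other gives $x\cdot y\in C$. We set $x\cdot y=0$ when both lie in $U$. This product is supersymmetric.
\end{itemize}
Bidegrees add under these operations, with $z$ contributing $(g,0)$. Gluing maps at different nodes commute, so
\begin{equation}\label{eq_assoc}
z[x]\cdot y=z\{x,y\},\qquad z[x]\cdot z'[x']=\big(r_*(z\otimes z')\big)\{x,x'\}.
\end{equation}

\emph{The state space.} The map $\alpha$ defines an even linear functional on $C_{h,m}$. Extend it by zero to a functional on $C$, also denoted $\alpha$. Put $\eta(x,y)=\alpha(x\cdot y)$, let $V$ be the quotient of $F$ by the kernel of $\eta$, and let $\iota$ be induced by $U\subset F$.

The space $F_{a,j}$ pairs only with $F_{h-a,m-j}$. Hence $V$ is bigraded and finite-dimensional, and its copairing $\Delta$ has total bidegree $(h,m)$.

Define $\Omega$ by
\begin{equation}\label{eq_def}
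\langle z,\Omega_{g,n}(x)\rangle=\alpha(z\{x\}).
\end{equation}
This is equivariant. By the first equation in (\ref{eq_assoc}), it vanishes when some $x_i$ lies in the kernel of $\eta$, so it descends to $V^{\otimes n}$. Since $F_{0,0}=0$, it vanishes unless $g\le h$ and $n\le h+m$. Also $\Omega_{h,m}\circ\iota^{\otimes m}=\alpha$.

\emph{Separating nodes.} By (\ref{eq_assoc}) and the definition of the copairing,
\begin{align*}
\langle z\otimes z',r^*\Omega_{g,n}(x,x')\rangle
&=\eta(z[x],z'[x'])=\sum_i\eta(z[x],e_i)\,\eta(e^i,z'[x'])\\
&=\sum_i\langle z,\Omega_{g_1,n_1+1}(x,e_i)\rangle\,\langle z',\Omega_{g_2,n_2+1}(e^i,x')\rangle .
\end{align*}
This is (\ref{eq_r}).

\emph{Non-separating nodes.} Both sides of (\ref{eq_q}) vanish. The left side paired with $z$ is $\alpha((q_*z)\{x\})$. The non-separating node can be glued last, so $(q_*z)\{x\}$ lies in the image of $q_*$ and is killed by $\alpha$.

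On the right side, $e_i$ and $e^i$ already have total bidegree $(h,m)$. A nonzero term would therefore need $g-1=0$ and, since $F_{0,0}=0$, also $n=0$. But the pair $(1,0)$ is unstable.

\emph{Parity.} The form $\eta$ is even, so an odd element of $F$ can pair only with odd elements. If $U$ is even, the pairing of two odd elements is computed by K\"unneth components of $r^*\circ\alpha$ with both factors odd. When these components vanish, the odd part of $F$ lies in the kernel of $\eta$.
\end{proof}

\subsection{Adjoining a unit}

Given $(V,\eta)$, put $V^+=\kk\one\oplus V\oplus\kk s$. The new vectors are even and orthogonal to $V$, with $\eta(\one,s)=1$ and $\eta(\one,\one)=\eta(s,s)=0$. For the zero theory on $V$, the construction below gives the Frobenius algebra of~\cite[Example 2.1]{KOK}; the state spaces in~\cite{PZ} have the same form.

\begin{proposition}\label{prop_unit}
Every CohFT on $V$ extends to a CohFT with unit $\one$ on $V^+$.
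\end{proposition}

\begin{proof}
Define $\Omega^+_{g,n}$ on tuples whose entries equal $\one$ or $s$ or lie in $V$. Let $v_1,\dots,v_j$ be the entries in $V$. The value is
\begin{enumerate}
\item[(a)] $p^*\Omega_{g,j}(v_1,\dots,v_j)$, if $s$ does not occur and $2g-2+j>0$;
\item[(b)] $\eta(v_1,v_2)$, if $s$ does not occur and $(g,j)=(0,2)$;
\item[(c)] $\sdim V+2$, if $s$ does not occur and $(g,j)=(1,0)$;
\item[(d)] $1$, if $s$ occurs exactly once and $(g,j)=(0,0)$;
\end{enumerate}
and zero otherwise. Equivariance and (\ref{eq_unit}) are immediate. The copairing of $V^+$ is $\Delta+\one\otimes s+s\otimes\one$.

Consider (\ref{eq_q}). If $s$ occurs, both sides vanish. In case (a) only $\Delta$ contributes to the right side, and the identity is pulled back from the one for $\Omega$. In case (c) the right side is $\sdim V+1+1$, by (b) and (d).

Consider (\ref{eq_r}), and suppose first that $s$ occurs on some component. For a nonzero term on the right, that component must fall under (d), with $\one$ at the node. The other component then has $s$ at the node and must fall under (d) too. This happens exactly when the whole tuple falls under (d), and both sides are then $1$.

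Suppose now that $s$ does not occur. Call a component \emph{empty} if it has genus zero and all its entries equal $\one$. A component with $s$ at the node contributes $1$ if it is empty and zero otherwise. An empty component contributes zero unless it has $s$ at the node. There are three cases.
\begin{itemize}
\item If both components are empty, both sides vanish.
\item If exactly one is empty, the right side is the value of $\Omega^+$ on the other component with $\one$ at the node. This equals the left side. Indeed, in case (a) the map $p$ contracts the empty component, and in the remaining cases both sides are the same constant.
\item If neither is empty, only $\Delta$ contributes. If both components remain stable after the points labelled $\one$ are forgotten, the identity is pulled back from the one for $\Omega$. Otherwise one component has genus zero and exactly one entry $v$ in $V$. By (b), the right side is the value of $\Omega^+$ on the other component with $v$ at the node. This equals the left side for the same reason as in the previous case.\qedhere
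\end{itemize}
\end{proof}

\subsection{Proof of Theorem~\ref{thm_finite} and examples}\label{subsec_proof}

\begin{proof}[Proof of Theorem~\ref{thm_finite}]
The condition $q^*\gamma=0$ is necessary by Proposition~\ref{prop_trace}. All values of an even theory have even degree, so the additional conditions in (2) are necessary by (\ref{eq_r}).

Conversely, suppose $q^*\gamma=0$. Let $U$ have basis $u_1,\dots,u_m$, where $u_1$ has the parity of $k$ and the other vectors are even. The tensor $u_1\otimes\dots\otimes u_m$ has trivial stabilizer in $S_m$. So there is an even equivariant map $\alpha$ that takes it to $\gamma$ and kills the basis tensors with a repeated factor. Proposition~\ref{prop_universal} gives a finite theory with value $\gamma$, which is even under the conditions in (2). Proposition~\ref{prop_unit} adjoins a unit without adding odd vectors.
\end{proof}

\begin{example}
The top Chern class $\lambda_h$ of the Hodge bundle satisfies $q^*\lambda_h=0$, since $q^*\E$ has a trivial quotient line bundle. Hence for $m\ge1$ and every homogeneous class $\beta\in H^*(\Mb_{h,m})$, the product $\lambda_h\beta$ is a value of a CohFT with unit. So is every homogeneous minimal class with $m\geq 1$, without the parity condition of~\cite{PZ}.
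\end{example}

Combining Theorems~\ref{thm_minimal} and~\ref{thm_finite} gives examples in each genus from three on.

\begin{corollary}
For every $g\ge3$ there is an even CohFT with unit over $\Q$ that takes a non-tautological value in genus $g$.
\end{corollary}

\end{document}
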